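\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]

\newcommand{\dsq}{\boldsymbol{d}}
\newcommand{\Gnd}{\mathcal{G}_{n,\dsq}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tc}{t_{\mathrm{c}}}

\title{Generating graphs with given degree sequence\\ and many triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Observed networks often have far more triangles than a uniformly random graph with the same degrees. We study when random graphs with given degrees and many triangles can be generated efficiently, by any method.

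For bounded maximum degree we give a polynomial-time algorithm which samples almost uniformly from the graphs with a given degree sequence and exactly $t$ triangles, and approximately counts them. It applies whenever the clustering coefficient is bounded away from~1. In contrast, for every fixed clustering coefficient in $(0,1)$, the sampling problem is NP-hard once the maximum degree may be a small power of the number $n$ of vertices.

We also locate a computational threshold for the distribution which gives a graph with $t$ triangles probability proportional to $\lambda^{t}$. Consider sequences with maximum degree at most $n^\alpha$, and at most a small constant times the square root of the number of edges, and let $\log\lambda=n^{-\beta}$. If $\beta>\alpha$ then the Metropolis switch chain is rapidly mixing, while if $\beta<\alpha$ then sampling is NP-hard. For unrestricted degree sequences, sampling is NP-hard for every fixed positive $\lambda\neq1$.
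\end{abstract}

\section{Introduction}\label{sec:intro}

There is a large literature on generating random graphs with prescribed degrees, surveyed in~\cite{Greenhill}. When the target distribution is uniform, the problem is now well understood. The switch chain is rapidly mixing for regular sequences~\cite{CDG07} and for sparse irregular sequences~\cite{GS}. Fu, Qin and Wang~\cite{FQW} proved rapid mixing for all bipartite degree sequences, and a proof for all graphical sequences has been announced in~\cite{OpenAI}.

A sparse uniformly random graph has very few triangles, which makes it a poor model for many real networks. So one would like to control the triangles as well as the degrees. There are two natural ways to do this. We can fix the number of triangles and ask for the uniform distribution on the resulting graphs. Alternatively, we can give each graph $G$ the weight $\lambda^{t(G)}$, where $t(G)$ is its number of triangles.

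The models of Newman~\cite{Newman} and Miller~\cite{Miller} plant triangles in the configuration model. They are easy to sample, but give neither of these distributions. Cooper, Dyer and Greenhill~\cite{CDG19} found a local process which creates $\Omega(n)$ triangles in cubic graphs, though its output distribution is not known explicitly. In~\cite{CDG} they analysed Metropolis chains for the weighted distribution, with the exponent $t(G)$ cut off at $\log n/\log\log n$. Their rapid mixing theorems concern the range where the expected number of triangles is at most $\log^\alpha n$, for some $\alpha<1$. They also give reasons to doubt that their chains can reach $\Omega(n)$ triangles in polynomial time, except perhaps for small constant degree. This raises the question of which algorithms can do so, and for which degree sequences.

Our first result (Theorem~\ref{thm:alg}) is a positive answer for all sequences of bounded maximum degree. We give a polynomial-time almost uniform generator for graphs with prescribed degrees and exactly $t$ triangles, where $t$ may be any fixed fraction, less than~1, of the natural upper bound. To our knowledge, no such generator was previously known for $t=\Omega(n)$, even for cubic graphs.

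Our second result (Theorem~\ref{thm:hard}) shows that some restriction on the degrees is necessary. If the maximum degree may be a small power of $n$, then the same task is NP-hard, whichever fraction is chosen. In our instances it is easy to find one graph with the required degrees and number of triangles. The difficulty lies in finding a typical one.

Our third result (Theorem~\ref{thm:threshold}) concerns the weighted distribution, with no cut-off. Its complexity is governed by the product of $\log\lambda$ and the maximum degree. For sparse sequences, the Metropolis switch chain is rapidly mixing when this product is a small constant, and no efficient sampler exists when it is a positive power of $n$, unless $\mathrm{NP}=\mathrm{RP}$.

We now mention the work closest to ours. Van der Hoorn, Lippner and Mossel~\cite{HLM} found the leading term in the logarithm of the number of regular graphs with many triangles, and showed that for fixed degree almost all the triangles lie in cliques. The encoding in Lemma~\ref{lem:encode} and the use of convexity in Lemma~\ref{lem:replace} are adapted from their paper. For sampling we need the count to within a constant factor, for an exact number of triangles, and we obtain this from a local replacement argument. Lintott, Perkins and Yap~\cite{LPY} sample sparse binomial random graphs conditioned on their number of triangles, also by planting the triangles first. Glauber dynamics for models without degree constraints is studied in~\cite{BBS,JPPS}. On the negative side, deciding whether a graph exists is known to be NP-complete under richer constraints than ours, such as a joint degree matrix together with clustering data~\cite{DET}, or second-order degrees~\cite{EM}.

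\subsection{Notation and definitions}\label{sec:notation}

Graphs are simple and have vertex set $[n]=\{1,\ldots,n\}$, unless stated otherwise. For a graphical sequence $\dsq$ with $d_1\geq\cdots\geq d_n\geq1$, let $\Gnd$ be the set of graphs in which vertex $v$ has degree $d_v$, and put
\[ M=\sum_v d_v,\qquad M_2=\sum_v d_v(d_v-1). \]
Every $G\in\Gnd$ has $t(G)\leq M_2/6$, and the ratio $6t(G)/M_2$ is its (global) \emph{clustering coefficient}. We write $\Gnd(t)=\{G\in\Gnd: t(G)=t\}$ and $N_t=|\Gnd(t)|$. For $\lambda>0$, let $\pi_\lambda$ be the distribution on $\Gnd$ with $\pi_\lambda(G)$ proportional to $\lambda^{t(G)}$. Logarithms are natural.

A \emph{switch} replaces two vertex-disjoint edges by two non-edges on the same four vertices, preserving all degrees. A step of the \emph{Metropolis switch chain}~\cite{CDG} from $G$ is as follows. Choose two vertex-disjoint edges uniformly at random, and replace them by one of the three perfect matchings of their endvertices, chosen uniformly. If the result is a simple graph $G'$, move to it with probability $\min\{1,\lambda^{t(G')-t(G)}\}$. In all other cases remain at $G$. This chain is reversible with respect to $\pi_\lambda$. Its \emph{mixing time} $\tau(\eps)$ is the least number of steps which brings it within total variation distance $\eps$ of $\pi_\lambda$ from every initial state.

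In our hardness results, a \emph{weak sampler} for a family of distributions is a polynomial-time randomised algorithm whose output is within total variation distance $1/2$ of the target. The input is the list $d_1,\ldots,d_n$.

\subsection{Our results}\label{sec:results}

\begin{thm}\label{thm:alg}
Fix an integer $\Delta\geq2$ and $\gamma\in(0,1)$. There is a randomised algorithm with the following properties. Its input is a graphical sequence $\dsq$ with $d_1\leq\Delta$, an integer $t$ with $0\leq t\leq(1-\gamma)M_2/6$, and $\eps\in(0,1)$. It runs in time polynomial in $n$ and $1/\eps$, and decides whether $\Gnd(t)$ is empty. If not, it outputs
\begin{enumerate}
\item[\emph{(i)}] a graph whose distribution is within total variation distance $\eps$ of the uniform distribution on $\Gnd(t)$, and
\item[\emph{(ii)}] a number which lies between $(1-\eps)N_t$ and $(1+\eps)N_t$ with probability at least $3/4$.
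\end{enumerate}
\end{thm}

The bound on the degrees cannot be replaced by any power of $n$.

\begin{thm}\label{thm:hard}
Fix rationals $c\in(0,1)$ and $\alpha>0$. Unless $\mathrm{NP}=\mathrm{RP}$, there is no weak sampler for the uniform distribution on $\Gnd(\lfloor cM_2/6\rfloor)$ which works for all $\dsq$ with $d_1\leq n^\alpha$ for which this set is nonempty.
\end{thm}

Next we turn to $\pi_\lambda$.

\begin{thm}\label{thm:threshold}
There is an absolute constant $c_0>0$ such that the following hold.
\begin{enumerate}
\item[\emph{(i)}] If $d_1^2\leq c_0M$ and $d_1|\log\lambda|\leq c_0$, then the Metropolis switch chain satisfies
\[ \tau(\eps)\leq 2M\big(M\log M+M+\log(1/\eps)\big). \]
\item[\emph{(ii)}] Fix rationals $0\leq\beta<\alpha<1$. Let $\lambda=\lambda(n)>1$ be rational and computable in time polynomial in $n$, with $\log\lambda=\Omega(n^{-\beta})$. Unless $\mathrm{NP}=\mathrm{RP}$, there is no weak sampler for $\pi_\lambda$ which works for all $\dsq$ with $3\leq d_n\leq d_1\leq n^\alpha$ and $d_1^2\leq c_0M$.
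\end{enumerate}
\end{thm}

So, for the sequences in (ii) and $\log\lambda=\Theta(n^{-\beta})$, the problem changes from easy to hard at $\beta=\alpha$. The ordinary switch chain is rapidly mixing on all these sequences, by (i) with $\lambda=1$. Hence the cut-off in~\cite{CDG} cannot be dispensed with in general, even if we abandon Markov chains altogether.

\begin{cor}\label{cor:all}
Fix a rational $\lambda>0$ with $\lambda\neq1$. Unless $\mathrm{NP}=\mathrm{RP}$, there is no weak sampler for $\pi_\lambda$ which works for all graphical sequences.
\end{cor}

\begin{proof}
For $\lambda>1$, take $\beta=0$ in Theorem~\ref{thm:threshold}(ii). A graph and its complement together have $\binom n3-\frac12\sum_v d_v(n-1-d_v)$ triangles~\cite{Goodman}. Thus complementation carries $\pi_\lambda$ to the distribution $\pi_{1/\lambda}$ for the complementary degree sequence, which deals with $\lambda<1$.
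\end{proof}

For fixed $\lambda>1$, the results of~\cite{CDG} cover $d_1\leq(\log n)^{\alpha/3}$ with $\alpha<1$. A polylogarithmic restriction of this kind is unavoidable under the randomised exponential time hypothesis~\cite{IP}, which asserts that 3-SAT on $m$ variables has no randomised $2^{o(m)}$-time algorithm.

\begin{thm}\label{thm:eth}
Assume the randomised exponential time hypothesis. There is an absolute constant $C_0$ such that the conclusions of Theorem~\ref{thm:hard}, and of Theorem~\ref{thm:threshold}\emph{(ii)} for each fixed rational $\lambda>1$, hold with $n^\alpha$ replaced by $(\log n)^{C_0}$.
\end{thm}

Section~\ref{sec:bounded} contains the proof of Theorem~\ref{thm:alg}. All the hardness results come from a single construction, given in Section~\ref{sec:hard}. Theorem~\ref{thm:threshold}(i) is proved in Section~\ref{sec:rapid}. These three sections can be read independently.

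\subsection{Background on mixing time and 3-Partition}\label{sec:background}

Any two graphs in $\Gnd$ are joined by a sequence of switches~\cite{FHM}. For an ergodic reversible chain with stationary distribution $\pi$, whose nontrivial eigenvalues have absolute value at most $\mu_*$, we have~\cite[Proposition~1]{Sinclair}
\begin{equation}\label{eq:mixing}
\tau(\eps)\leq(1-\mu_*)^{-1}\big(\log(1/\min_x\pi(x))+\log(1/\eps)\big).
\end{equation}

An instance of \textsc{3-Partition} consists of positive integers $a_1,\ldots,a_{3k},B$, written in unary, with $\sum_i a_i=kB$. It is \emph{solvable} if the $a_i$ can be split into $k$ triples, each with sum $B$. Hulett, Will and Woeginger~\cite{HWW} proved that deciding this is NP-complete even when the $a_i$ are distinct. By adding a common integer to all the $a_i$, and three times this integer to $B$, we may also assume that $a_i\geq2$ and $B/4<a_i<B/2$. Then every subset with sum $B$ is a triple, and no $a_j$ is a sum of one or more of the other $a_i$.

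\section{Bounded degrees}\label{sec:bounded}

Throughout this section $\Delta$, $\gamma$, $\dsq$ and $t$ are as in Theorem~\ref{thm:alg}. Implicit constants, and the constant $C$ (which may change from line to line), depend only on $\Delta$ and $\gamma$.

Our algorithm first chooses the edges which lie in triangles, and then adds the other edges using the configuration model~\cite{Bollobas}. The main task is to show that the triangles almost always fall into clusters of bounded size, so that the first choice can be made by enumeration.

\subsection{Frames}\label{sec:frames}

A \emph{frame} is a graph $H$ on $[n]$ in which every edge lies in a triangle and $\deg_H(v)\leq d_v$ for all $v$. The \emph{frame of} $G\in\Gnd$ consists of the edges of $G$ which lie in triangles. Given a frame $H$, attach $f_v=d_v-\deg_H(v)$ \emph{free points} to each vertex $v$. Their total number $f(H)$ is even. Define the \emph{weight}
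\[ w(H)=\frac{(f(H)-1)!!}{\prod_v f_v!}, \]
where $(-1)!!=1$. The weight of a set of frames is the sum of their weights.

A pairing of the free points gives a multigraph, in which each pair is added to $H$ as an edge. A \emph{short cycle} is a cycle of length 1, 2 or 3 in this multigraph which uses at least one pair. The pairing is \emph{good} if there are no short cycles. Let $p(H)$ be the probability that a uniformly random pairing is good. Good pairings give precisely the graphs in $\Gnd$ with frame $H$, and each such graph arises $\prod_v f_v!$ times. So, if $\cH$ is the set of frames with $t$ triangles,
\begin{equation}\label{eq:Nt}
N_t=\sum_{H\in\cH}w(H)\,p(H).
\end{equation}

\begin{lem}\label{lem:good}
There is a constant $p_0>0$ such that $p(H)\geq p_0$ whenever $f=f(H)$ is sufficiently large.
\end{lem}

\begin{proof}
Deleting the pairs from a short cycle with $s$ pairs leaves $s$ paths of $H$, each of length at most~2 and with a free point at each end. So there are $O(f^s)$ possible short cycles with $s$ pairs, each present with probability $O(f^{-s})$. By Markov's inequality there is a constant $b_0$ such that at least half of all pairings have at most $b_0$ short cycles.

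Take a pairing with $b$ short cycles, where $1\leq b\leq b_0$, and a pair $xx'$ on one of them. There are at least $f/2-O(1)\geq f/4$ pairs $yy'$ which lie on no short cycle and are at distance at least~4 from $xx'$. Replace $xx',yy'$ by $xy,x'y'$. No new short cycle uses exactly one new pair, by the distance condition. No new short cycle uses both, since otherwise $yy'$ would have been a loop or part of a multiple edge. So the number of short cycles decreases.

In the new multigraph, the vertices carrying $x$ and $x'$ are still at distance at most~2. Hence any given pairing is produced in only $O(f)$ ways. It follows that the number of pairings with exactly $b$ short cycles is at most $C$ times the number with fewer. Thus $p(H)\geq\frac12(1+C)^{-b_0}$.
\end{proof}

We call $d_v$ the \emph{colour} of $v$, and let $n_j$ be the number of vertices of colour $j$. The components of a frame are its \emph{clusters}. A cluster is \emph{trivial} if it is a single vertex. It is \emph{perfect} if it is a clique on $j+1\geq3$ vertices, all of colour $j$. All other clusters are \emph{imperfect}.

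The \emph{type} of a cluster is its class under colour-preserving isomorphism. For a type $T$, let $a_T$ be the number of colour-preserving automorphisms multiplied by $\prod_{v\in T}f_v!$. The \emph{profile} $\nu=(\nu_T)$ of a collection of clusters records how many there are of each type. Put
\[ U(\nu)=\frac{\prod_j n_j!}{\prod_T \nu_T!\,a_T^{\nu_T}}. \]
The frames with profile $\nu$ all have the same number $f$ of free points, and their total weight is
\begin{equation}\label{eq:profile}
U(\nu)\,(f-1)!!.
\end{equation}

\subsection{Large clusters}\label{sec:large}

For an edge $e$ of a graph $F$, let $t_e$ be the number of triangles containing $e$, and define
\[ \varphi(F)=\sum_{e\in E(F)}\frac{2}{t_e+2}. \]

\begin{lem}\label{lem:encode}
For any $\varphi$, at most $C^kk^\varphi$ graphs $F$ on $[k]$ have maximum degree at most $\Delta$ and $\varphi(F)=\varphi$. Moreover, $\varphi(F)$ is at least $k$ minus the number of components of $F$.
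\end{lem}

\begin{proof}
Given an ordering of the vertices, call an edge \emph{forced} if its ends have a common neighbour which precedes both of them. In a uniformly random ordering, $e$ is unforced with probability $2/(t_e+2)$. So the expected number of unforced edges is $\varphi(F)$. By induction on the position of the earlier end, the ends of every edge are joined by a path of unforced edges. This gives the second statement.

By Markov's inequality, a random ordering has at most $\varphi+1$ unforced edges with probability at least $1/(\varphi+1)$. The family we are counting is closed under relabelling. So at least this proportion of its members have at most $\varphi+1$ unforced edges in the natural order. Reveal the edges of such a graph in order of their earlier ends. There are at most $C^k$ ways to specify the number of later neighbours of each vertex, and which edges are forced. The later end of a forced edge is within distance~2 of its earlier end in the graph already revealed, so there are at most $\Delta^2$ choices for it. For an unforced edge there are at most $k$ choices. The family therefore has at most $(\varphi+1)C^kk^{\varphi+1}$ members. Since we may assume $\varphi\leq\Delta k/2$, the claim follows on increasing $C$.
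\end{proof}

Let $S$ be the vertex set of a union of imperfect clusters of a frame $H$. Suppose that $S$ has $k$ vertices, $k_j$ of which have colour $j$, and carries $f_S$ free points. All colours in $S$ are at least~2. A vertex of colour $j$ has $j$ \emph{half-edges}, namely its free points and its ends of edges of $H$. For such a half-edge $h$, put $t_h=t_e$ if $h$ is an end of $e$, and $t_h=0$ if $h$ is free. Let
\[ \theta_h=\frac{t_h}{j-1}\in[0,1],\qquad y_j=\frac1j\sum_h\theta_h\leq k_j, \]
where the sum is over half-edges at the vertices of colour $j$ in $S$. Set $\rho=1/(6(\Delta+1)^2)$.

\begin{lem}\label{lem:replace}
If $k$ is sufficiently large, then $H[S]$ can be replaced by a graph on $S$ with the same number of triangles, whose clusters are trivial, perfect or triangles, and whose profile depends only on the numbers $k_j$ and $y_j$. If the new graph has $m$ clusters and $f'_S$ free points, then
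\begin{align}
f_S'&\geq f_S+\frac{k}{2\Delta(\Delta+1)},\label{eq:morefree}\\
\tfrac12(f'_S-f_S)-m&\geq\varphi(H[S])-k+\rho k-O(1).\label{eq:gain}
\end{align}
\end{lem}

\begin{proof}
Call $h$ \emph{mixed} if $0<\theta_h<1$. Suppose that $v\in S$ has no mixed half-edge. Since $v$ lies in a triangle, some edge at $v$ has $t_e=d_v-1$, so $v$ has no free points. Then all edges at $v$ have $t_e=d_v-1$, so $v$ and its neighbours form a clique. If none of these neighbours had a mixed half-edge either, the cluster would be perfect. Hence at least $k/(\Delta+1)$ half-edges in $S$ are mixed. It follows that
\begin{equation}\label{eq:slack}
\sum_j j(k_j-y_j)=\sum_h(1-\theta_h)\geq f_S+\frac{k}{\Delta(\Delta+1)}.
\end{equation}

The number of triangles in $S$ is $\frac16\sum_ht_h=\sum_jy_j\,j(j-1)/6$. For each $j$, form $q_j=\lfloor y_j/(j+1)\rfloor$ perfect clusters of colour $j$. These account for all but $r$ of the triangles, where $0\leq r=O(1)$. By \eqref{eq:slack}, at least $3r$ vertices are left over when $k$ is large. Use them, by some fixed rule, to form $r$ vertex-disjoint triangles, and make all remaining vertices trivial clusters. Then
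\[ f'_S=\sum_jj(k_j-y_j)+O(1),\qquad m=\sum_j\Big(\frac{y_j}{j+1}+k_j-y_j\Big)+O(1). \]
Together with \eqref{eq:slack}, the first equation gives \eqref{eq:morefree}.

For a half-edge $h$ at a vertex of colour $j$,
\[ \frac{1-\theta_h}{2}+\frac{\theta_h}{j+1}-\frac1{t_h+2}=\frac{t_h(j-1-t_h)}{2(t_h+2)(j+1)}. \]
This is nonnegative, and is at least $1/(6(\Delta+1))$ if $h$ is mixed. Summing over all half-edges in $S$,
\[ \varphi(H[S])+\frac{f_S}2+\rho k\leq\sum_j\Big(\frac{j(k_j-y_j)}2+\frac{jy_j}{j+1}\Big)=\frac{f_S'}2-m+k+O(1), \]
which is \eqref{eq:gain}.
\end{proof}

Let $\delta=\gamma/(4\Delta^3(\Delta+1))$, and call a frame \emph{roomy} if $f(H)\geq\delta n$. Given a constant $L\geq\Delta+1$, call a cluster \emph{large} if it has more than $L$ vertices. Large clusters are imperfect. Let $k(H)$ be the number of vertices in large clusters, and let $W$ be the total weight of the roomy frames $H\in\cH$ with $k(H)=0$.

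\begin{lem}\label{lem:tail}
There are constants $L$ and $\eta>0$ such that the following hold for all large~$n$.
\begin{enumerate}
\item[\emph{(i)}] For each $k\geq1$, the roomy frames $H\in\cH$ with $k(H)=k$ have total weight at most $n^{-\eta k}W$.
\item[\emph{(ii)}] The frames in $\cH$ which are not roomy have total weight at most $n^{-\eta n}W$.
\end{enumerate}
\end{lem}

\begin{proof}
The constants $C$ and $O(1)$ below do not depend on $L$. In case (i), let $S$ be the union of the large clusters, so $k=|S|>L$.

In case (ii), let $S$ be the union of all imperfect clusters, and let $k=|S|$. Fewer than $\delta n$ vertices form trivial clusters. In particular $n_1<\delta n$, so $M_2\geq n$ and $M_2-6t\geq\gamma n$. Now $M_2-6t$ is the sum over $v$ of the number of ordered pairs of half-edges at $v$ which do not lie in a common triangle. A vertex in a perfect cluster contributes 0 to this sum, and any other vertex contributes at most $\Delta^2$. Hence
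\begin{equation}\label{eq:klarge}
k\geq(\gamma/\Delta^2-\delta)n\geq\gamma n/(2\Delta^2).
\end{equation}

In either case, fix the profile $\nu$ of the clusters outside $S$, and fix the \emph{parameters} $(k_j)$, $(y_j)$, $f_S$ and $\varphi=\varphi(H[S])$. These data determine $f=f(H)$. We choose $S$, then the clusters outside $S$, and then $H[S]$. By Lemma~\ref{lem:encode}, the frames with these data have total weight at most
\begin{equation}\label{eq:old}
\frac{U(\nu)}{\prod_jk_j!}\,C^kk^\varphi\,(f-1)!!\;\leq\;U(\nu)\,C^kk^{\varphi-k}\,(f-1)!!.
\end{equation}

Now apply Lemma~\ref{lem:replace}. This gives a profile $\nu'$ with $t$ triangles, no large clusters, and $f'=f+f'_S-f_S$ free points. We have $f'\geq\delta n$, by \eqref{eq:morefree} in case (i), and by \eqref{eq:morefree} and \eqref{eq:klarge} in case (ii). So the frames with profile $\nu'$ contribute to $W$.

Each of the $m\leq k$ new clusters divides $U$ by at most $Cn$. Also $(f'-1)!!\geq(f'/e)^{f'/2}$, so the largest $(f'-f)/2$ factors of $(f'-1)!!$ have product at least $(\delta n/e)^{(f'-f)/2}$. Using $f'-f\leq\Delta k$ and \eqref{eq:gain}, we find that
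\begin{equation}\label{eq:new}
U(\nu')\,(f'-1)!!\geq U(\nu)\,(f-1)!!\;C^{-k}\,n^{\varphi-k+\rho k-O(1)}.
\end{equation}
Thus the ratio of \eqref{eq:old} to the weight of the frames with profile $\nu'$ is at most
\[ C^k\,(n/k)^{k-\varphi}\,n^{-\rho k+O(1)}. \]
In case (i), $H[S]$ has at most $k/L$ components, so $(n/k)^{k-\varphi}\leq n^{k/L}$ by Lemma~\ref{lem:encode}. In case (ii), $(n/k)^{k-\varphi}\leq C^k$ by \eqref{eq:klarge}. Choose $L$ so large that Lemma~\ref{lem:replace} applies, and $k/L+O(1)\leq\rho k/4$, whenever $k>L$. The ratio is then at most $C^kn^{-3\rho k/4}$.

For fixed parameters, the map $\nu\mapsto\nu'$ is injective. Each parameter is a multiple of $1/(\Delta+1)!$ in $[0,\Delta k]$, so for given $k$ there are at most $C^k$ choices for the parameters. Therefore, in each case, the frames with $|S|=k$ have total weight at most $n^{-\rho k/2}W$ when $n$ is large. This proves (i). Summing over all $k$ which satisfy \eqref{eq:klarge} proves (ii), with $\eta=\rho\gamma/(8\Delta^2)$.
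\end{proof}

\subsection{The algorithm}\label{sec:algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Put $\eps'=\eps p_0/20$. If $n$ is below a suitable constant, or if $n^{-\eta n}>\eps'$, we list all of $\Gnd$. This takes time $n^{O(n)}$, which is then polynomial in $1/\eps$. So assume that neither condition holds.

There are only a constant number of types with at most $L$ vertices, and hence polynomially many profiles without large clusters. So we can compute $W$ from \eqref{eq:profile}. If $W=0$ then $\cH$ is empty, by Lemma~\ref{lem:tail}, and $N_t=0$. Otherwise $N_t\geq p_0W>0$, by \eqref{eq:Nt} and Lemma~\ref{lem:good}.

Let $K$ be the least integer with $n^{-\eta K}\leq\eps'$, and let $\cH'$ be the set of roomy frames $H\in\cH$ with $k(H)\leq K$. By Lemma~\ref{lem:tail}, the number of graphs in $\Gnd(t)$ whose frame is not in $\cH'$ is at most
\[ 2\eps'W\leq\eps N_t/10. \]
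Divide $\cH'$ into classes, according to the labelled graph formed by the large clusters and the profile of the other clusters. There are $n^{O(K+1)}$ classes, which is polynomial in $n$ and $1/\eps$. We can list them and compute their weights, as in \eqref{eq:profile}. Let $W'$ be the total weight of $\cH'$. One \emph{trial} consists of the following steps.
\begin{enumerate}
\item Choose a class with probability proportional to its weight.
\item Choose a frame $H$ uniformly from this class, by applying a random colour-preserving permutation to the vertices outside the large clusters.
\item Pair the free points uniformly at random. If the pairing is good, the trial succeeds and returns the resulting graph.
\end{enumerate}
The weight is constant on each class, so $H$ is chosen with probability $w(H)/W'$. Given $H$, each graph with frame $H$ is returned with probability $1/w(H)$. So each graph in $\Gnd(t)$ whose frame lies in $\cH'$ is returned with probability exactly $1/W'$.

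A trial succeeds with probability at least $p_0$. Returning the first success among $O(\log(2/\eps))$ trials gives (i). Multiplying $W'$ by the proportion of successes among $O(\eps^{-2})$ trials gives (ii), by Chebyshev's inequality.
\end{proof}

\section{Hardness of generation}\label{sec:hard}

We will build a degree sequence whose realisations with the most triangles encode the solutions of a \textsc{3-Partition} instance. We then show that these realisations are typical, under both of our distributions.

\subsection{The degree sequence}\label{sec:construction}

Take an instance $a_1,\ldots,a_{3k},B$ as in Section~\ref{sec:background}, and put $s=kB$. Let $N$ be an even integer with $N\geq s^{C_1}$, where $C_1\geq10$ is a sufficiently large absolute constant. Let $\ell\geq30$ be even, and let $r\in\{2,3\}$. The vertices and their degrees are:
\begin{itemize}
\item for each $i\in[3k]$, a \emph{class} $V_i$ of $m_i=Na_i$ vertices, each of degree $m_i$;
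\item a set $X$ of $k$ \emph{hubs}, each of degree $NB$;
\item a set $P$ of $\ell$ \emph{padding} vertices, each of degree $r$.
\end{itemize}
So $n=sN+k+\ell$ and the maximum degree is $NB$. The classes and hubs form the \emph{core}. Let $\tc(G)$ be the number of triangles of $G$ inside the core, and put
\[ t^*=\sum_i\binom{m_i+1}3. \]

The core can be realised on its own. Make each class a clique, split the $sN$ class vertices into $k$ sets of size $NB$, and join each set to one hub. If the instance is solvable, then each set can be a union of three classes, and this realisation has exactly $t^*$ triangles.

For $G\in\Gnd$, call an edge \emph{stray} if it meets the core and does not lie inside a class. Let $x=x(G)\geq1$ be the number of stray edges. A \emph{hole} is a non-adjacent pair of vertices in the same class. Since $|V_i|=m_i$,
\begin{equation}\label{eq:balance}
\text{each class vertex lies in exactly one more stray edge than it does holes.}
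\end{equation}
In particular, the number of holes is at most $x$, and is determined by the stray edges.

\begin{lem}\label{lem:crude}
If $x\geq4s^2N$ then $\tc(G)\leq t^*-Nx/12$.
\end{lem}

\begin{proof}
An edge $uv$ lies in at most $\frac12\big((d_u-1)+(d_v-1)-|d_u-d_v|\big)$ triangles. Summing over the edges inside the core gives
\[ 6\,\tc(G)\leq\sum_{v\notin P}d_v(d_v-1)-\sum_{\substack{uv\in E(G)\\ u,v\notin P}}|d_u-d_v|-\sum_{\substack{uv\in E(G)\\ u\in P,\ v\notin P}}(d_v-1). \]
The first sum is at most $6t^*+kB^2N^2$. Since the $a_i$ are distinct, each stray edge contributes at least $N$ to one of the other sums, unless it is one of the at most $k^2$ edges inside $X$. Hence $6\,\tc(G)\leq6t^*+2s^2N^2-Nx$, and the result follows.
\end{proof}

Call $G\in\Gnd$ \emph{rich} if $\tc(G)\geq t^*-N^2/100$, and \emph{poor} otherwise.

\begin{lem}\label{lem:gap}
If $\Gnd$ contains a rich graph, then the instance is solvable.
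\end{lem}

\begin{proof}
In this proof, $O(\cdot)$ hides factors bounded by a fixed power of $s$. Let $G$ be rich, so $x<4s^2N$ by Lemma~\ref{lem:crude}. Let $D$ be the graph formed by the stray edges and the holes, which has $O(N)$ edges. Write $z_{vi}$ for the number of $D$-neighbours of $v$ in $V_i$, and $h_i$ for the number of holes in $V_i$.

On the core, the adjacency matrix of $G$ is $A+A'$. Here $A$ is the adjacency matrix of the union of the cliques on the classes, and $A'$ equals $+1$ on stray edges and $-1$ on holes. Expand $\tc(G)$ as a sum, over triples of vertices, of products of three entries. The terms with 0, 1, 2 and 3 factors from $A'$ give, respectively,
\[ \tc(G)\leq\sum_i\binom{m_i}3-\sum_ih_i(m_i-2)+\sum_{v,i}\binom{z_{vi}}2+|E(D)|^{3/2}, \]
where the last term bounds the number of triangles in $D$. Since $t^*=\sum_i\binom{m_i}3+\sum_i\binom{m_i}2$,
\begin{equation}\label{eq:expand}
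2(t^*-\tc(G))\geq\sum_im_i(m_i+2h_i)-\sum_{v,i}z_{vi}^2-O(N^{3/2}).
\end{equation}

Call a vertex \emph{heavy} if its degree in $D$ is at least $N^{2/3}$, and \emph{light} otherwise. The set $\Lambda$ of heavy vertices contains $X$, avoids $P$, and has size $O(N^{1/3})$. The light vertices contribute $O(N^{5/3})$ to $\sum z_{vi}^2$. Let $e_i$ be the number of stray edges which meet $V_i$ and have both ends light.

By \eqref{eq:balance}, exactly $m_i+2h_i$ stray edges meet $V_i$. A heavy vertex $v\in V_i$ lies in $z_{vi}+1$ of them. The light vertices of $V_i$ lie in at least $e_i+\sum_{v\in\Lambda\setminus V_i}z_{vi}-|\Lambda|^2$ of them. So $m_i+2h_i\geq e_i+\sum_{v\in\Lambda}z_{vi}-O(N^{2/3})$, and \eqref{eq:expand} gives
\[ \sum_im_ie_i+\sum_{v\in\Lambda}\sum_iz_{vi}(m_i-z_{vi})\leq\frac{N^2}{50}+O(N^{5/3})\leq\frac{N^2}{40}, \]
provided that $C_1$ is large. For $v\in\Lambda$, let $\chi_{vi}\in\{0,1\}$ be a nearest integer to $z_{vi}/m_i$. Since $m_i\geq2N$, we have $z_{vi}(m_i-z_{vi})\geq N|z_{vi}-\chi_{vi}m_i|$. Therefore
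\begin{equation}\label{eq:round}
\sum_ie_i+\sum_{v\in\Lambda}\sum_i|z_{vi}-\chi_{vi}m_i|\leq\frac N{40}.
\end{equation}

We now round three families of degree constraints. First, summing \eqref{eq:balance} over the light vertices of $V_i$ gives
\[ e_i+\sum_{v\in\Lambda\setminus V_i}z_{vi}-\sum_{v\in\Lambda\cap V_i}z_{vi}\geq m_i-O(N^{2/3}). \]
Second, a hub $v$ has $\sum_iz_{vi}\leq NB$. Third, a heavy vertex $v\in V_j$ has $\sum_{i\neq j}z_{vi}\leq z_{vj}+1$. By \eqref{eq:round} and integrality, these imply
\begin{align}
\sum_{v\in\Lambda\setminus V_i}\chi_{vi}-\sum_{v\in\Lambda\cap V_i}\chi_{vi}&\geq1&&(i\in[3k]),\label{eq:c1}\\
\sum_i\chi_{vi}a_i&\leq B&&(v\in X),\label{eq:c2}\\
\sum_{i\neq j}\chi_{vi}a_i-\chi_{vj}a_j&\leq0&&(v\in\Lambda\cap V_j).\label{eq:c3}
\end{align}
Multiply \eqref{eq:c1} by $a_i$ and sum over $i$. The resulting left side is at least $kB$. It is also the sum of all the left sides of \eqref{eq:c2} and \eqref{eq:c3}, so it is at most $kB$. Hence every one of these inequalities is an equality.

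As no $a_j$ is a sum of other $a_i$, equality in \eqref{eq:c3} forces $\chi_{vi}=0$ for all $i$ and all $v\in\Lambda\setminus X$. Then \eqref{eq:c1} and \eqref{eq:c2} say that the sets $\{i:\chi_{vi}=1\}$, for $v\in X$, partition $[3k]$ into parts on which the $a_i$ sum to $B$.
\end{proof}

\subsection{Counting poor graphs}\label{sec:poor}

Put $\xi=N/(400s^2)$. Every poor graph satisfies
\begin{equation}\label{eq:poor}
t^*-\tc(G)\geq\xi x.
\end{equation}
This follows from Lemma~\ref{lem:crude} if $x\geq4s^2N$, and from the definition otherwise. The next lemma bounds the entropy which could compensate for this loss of triangles.

\begin{lem}\label{lem:complete}
There is a map $G\mapsto R(G)$, from $\Gnd$ to the $r$-regular graphs on $P$, with
\[ |t(G)-\tc(G)-t(R(G))|\leq5x(G). \]
For each $x$, every $r$-regular graph has at most $n^{7x}$ preimages with $x$ stray edges.
\end{lem}

\begin{proof}
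Start from $G[P]$, and call a vertex \emph{deficient} if its degree is less than $r$. The total deficit is even and at most $x$. While it is positive, we reduce it by~2 as follows. If two deficient vertices are non-adjacent, join them. Otherwise there are at most $r$ deficient vertices. Choose deficient vertices $u,v$, allowing $u=v$ if this vertex has deficit at least~2. Since $\ell\geq30$, there is an edge $yy'$ with neither end equal or adjacent to $u$ or $v$. Replace it by $uy$ and $vy'$. Make all choices by a fixed rule, and let $R(G)$ be the final graph.

There are at most $x/2$ steps, and each changes the number of triangles by at most~6. At most $2x$ triangles of $G$ meet both $P$ and the core, since an edge meeting $P$ lies in at most two triangles. This proves the inequality.

To recover $G$ from $R(G)$, we specify the stray edges and holes, in at most $n^{4x}$ ways. This determines the number of steps, and each step can be undone in at most $n^6$ ways.
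\end{proof}

\begin{lem}\label{lem:typical}
Suppose that the instance is solvable and that $n$ is large. In each of the following cases, the random graph is rich with probability at least $3/4$.
\begin{enumerate}
\item[\emph{(i)}] The graph has distribution $\pi_\lambda$, where $\lambda>1$ and $(\xi-5)\log\lambda\geq10\log n$.
\item[\emph{(ii)}] The graph is uniform on $\Gnd(t)$, where $r=2$, $\,0\leq t-t^*\leq(\ell-4)/3$ and $(\xi-5)\log6\geq10\log n$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), let $Z$ be the sum of $\lambda^{t(R)}$ over the $r$-regular graphs $R$ on $P$. As the instance is solvable, $\sum_G\lambda^{t(G)}\geq\lambda^{t^*}Z$. By \eqref{eq:poor} and Lemma~\ref{lem:complete}, the poor graphs contribute at most
\[ \sum_{x\geq1}n^{7x}\lambda^{t^*-(\xi-5)x}Z\leq\lambda^{t^*}Z\sum_{x\geq1}n^{-3x}\leq\tfrac14\lambda^{t^*}Z. \]

For (ii), let $Q(u)$ be the number of 2-regular graphs on $P$ with $u$ triangles. For $3u\leq\ell$,
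\[ Q(u)=\frac{\ell!\;g(\ell-3u)}{6^u\,u!}, \]
where $m!\,g(m)$ counts the triangle-free 2-regular graphs on $m$ labelled vertices. Orienting the cycles of such a graph gives a permutation, so $g(m)\leq1$. Counting Hamilton cycles gives $g(m)\geq1/(2m)$ for $m\geq4$. So, with $u_0=t-t^*$, we have $Q(u)\leq2\ell\,6^{u_0-u}Q(u_0)$ for all $u\geq u_0$.

As the instance is solvable, $N_t\geq Q(u_0)$. A poor graph $G\in\Gnd(t)$ has $t(R(G))\geq u_0+(\xi-5)x$, by \eqref{eq:poor} and Lemma~\ref{lem:complete}. So the number of poor graphs in $\Gnd(t)$ is at most
\[ \sum_{x\geq1}n^{7x}\cdot3n\,6^{-(\xi-5)x}\,Q(u_0)\leq3n\,Q(u_0)\sum_{x\geq1}n^{-3x}\leq\tfrac14Q(u_0).\qedhere \]
\end{proof}

We can now prove the hardness results.

\begin{proof}[Proof of Theorems~\ref{thm:hard}, \ref{thm:threshold}(ii) and~\ref{thm:eth}]
Suppose that a weak sampler exists. Run it on the sequence constructed above, and accept if it returns a rich graph in $\Gnd$. By Lemma~\ref{lem:gap}, we never accept an unsolvable instance. When Lemma~\ref{lem:typical} applies, we accept a solvable instance with probability at least $1/4$. It remains to choose the parameters.

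Instances with bounded $k$ can be solved directly, so assume that $k$ is large. Since $M>3k(NB/4)^2$, we then have $d_1^2\leq c_0M$. Let $d_{\max}$ be the permitted maximum degree, either $n^\alpha$ or $(\log n)^{C_0}$. Given $n\equiv k\pmod2$, put
\[ N=2\lfloor d_{\max}/(2s)\rfloor,\qquad \ell=n-sN-k. \]
Then $\ell$ is even and $d_1=NB\leq d_{\max}$.

For Theorem~\ref{thm:threshold}(ii), take $r=3$. Here $\xi=\Omega(n^\alpha/s^3)$ and $\log\lambda=\Omega(n^{-\beta})$, with $\beta<\alpha$. So the conditions $N\geq s^{C_1}$, $\ell\geq30$ and $(\xi-5)\log\lambda\geq10\log n$ all hold when $n$ is about a sufficiently large fixed power of $s$. This puts \textsc{3-Partition} in RP.

For Theorem~\ref{thm:hard}, we may assume $\alpha\leq1/4$. Take $r=2$, and choose $n$ in the same way with $\lambda=6$. The core contributes $O(n^{3/4})$ to $M_2$, and has $O(n^{3/4})$ triangles in any realisation. So $t=\lfloor cM_2/6\rfloor$ satisfies $t-t^*=(c/3+o(1))\ell$, and Lemma~\ref{lem:typical}(ii) applies. Note that $\Gnd(t)$ is nonempty for every instance. We can realise the core as in Section~\ref{sec:construction}, and place the missing triangles and one long cycle on $P$.

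For Theorem~\ref{thm:eth}, let $C_0\geq2$ and choose $n$ with $s^{(C_1+2)/C_0}\leq\log n=O(s^{(C_1+2)/C_0})$. Then $d_{\max}\geq s^{C_1+2}$, so $N\geq s^{C_1}$. Also $\xi=\Omega(d_{\max}^{2/3})$ while $\log n\leq d_{\max}^{1/2}$. So Lemma~\ref{lem:typical} applies as before, and we decide the instance in time $\exp\big(O(s^{(C_1+2)/C_0})\big)$. A 3-SAT formula on $m$ variables reduces in polynomial time to an instance with $s=m^{O(1)}$. If $C_0$ is a sufficiently large constant, the total time is $2^{o(m)}$.
\end{proof}

\section{Rapid mixing of the Metropolis switch chain}\label{sec:rapid}

In this section we prove Theorem~\ref{thm:threshold}(i). We use the Bochner-type method of Boudou, Caputo, Dai Pra and Posta~\cite{BCDP}, in which the square of the generator is expanded over pairs of moves. Overlapping moves are handled by an inequality on three points, an idea which also appears in~\cite{Caputo,FQW}. For $\lambda=1$ and $M\geq Cd_1^8$, a spectral gap of the same order as ours was obtained by Robertson~\cite{Robertson}, by different means.

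Put $\kappa=d_1|\log\lambda|$. We assume that $\kappa\leq c_0$ and $d_1^2\leq c_0M$, and all implicit constants are absolute.

Take $M$ points, with a cell of $d_v$ points for each vertex $v$. A pairing $\sigma$ of the points defines a multigraph, and we let $\Omega$ be the set of pairings for which it is simple. Let $\pi(\sigma)$ be proportional to $\lambda^{t(\sigma)}$ on $\Omega$, and zero elsewhere. Every graph in $\Gnd$ comes from the same number of pairings, so $\pi$ projects to $\pi_\lambda$.

Permutations of the points act on pairings. Below, $g$ and $h$ denote transpositions, and $\nabla_gf(\sigma)=f(g\sigma)-f(\sigma)$. If $\sigma,g\sigma\in\Omega$, then their graphs are equal or differ by a switch. Hence $|\nabla_gt(\sigma)|\leq2d_1$ and
\begin{equation}\label{eq:flat}
\pi(g\sigma)=(1+O(\kappa))\,\pi(\sigma).
\end{equation}

\begin{lem}\label{lem:pairs}
Let $g=(ij)$, and suppose that $\sigma$ and $g\sigma$ are distinct elements of $\Omega$.
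\begin{enumerate}
\item[\emph{(i)}] For all but $O(d_1^2)$ points $k$, every permutation of $\{i,j,k\}$ takes $\sigma$ into $\Omega$.
\item[\emph{(ii)}] There are $O(d_1^2)$ transpositions $h$, disjoint from $g$, with $h\sigma\in\Omega$ and $gh\sigma\notin\Omega$.
\item[\emph{(iii)}] The sum of $|\nabla_g\nabla_ht(\sigma)|$, over all $h$ disjoint from $g$ with $h\sigma,gh\sigma\in\Omega$, is $O(d_1M)$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $k'$ for the partner of a point $k$ in $\sigma$. Let $G$ be the graph of $\sigma$, and let $A$ be the set of vertices carrying $i,i',j,j'$. Call $k$ \emph{remote} if neither $k$ nor $k'$ belongs to a vertex in $A$ or adjacent to $A$. All but $O(d_1^2)$ points are remote.

Suppose that $k$ is remote, and that we match $k$ and $k'$ to two of $i,i',j,j'$, in such a way that the other two form a pair of $\sigma$ or of $g\sigma$. The resulting pairing is in $\Omega$, because the pairs containing $k$ and $k'$ give two distinct edges which are absent from the graphs of $\sigma$ and $g\sigma$. This proves (i).

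The same observation shows that $gh\sigma\in\Omega$ if $h=(i'k)$ or $h=(j'k)$ with $k$ remote. Now suppose that $h$ moves none of $i,i',j,j'$. Then $g$ and $h$ alter disjoint sets of pairs. If $g\sigma,h\sigma\in\Omega$ but $gh\sigma\notin\Omega$, some pair created by $h$ must be parallel to one created by $g$. Both points of this pair belong to vertices in $A$. There are $O(d_1^2)$ such pairs, and each is created by at most two transpositions. This proves (ii).

For (iii), at most $2M$ transpositions move $i'$ or $j'$, and each contributes at most $4d_1$. For any other $h$ in the sum, let $E_g$ and $E_h$ be the sets of vertex pairs whose adjacency in $G$ is changed by $g$ and by $h$. Each is empty or an alternating 4-cycle. They are disjoint, since all four pairings are simple.

A triple of vertices contributes $O(1)$ to $\nabla_g\nabla_ht(\sigma)$. It contributes nothing unless it can be labelled $u,v,w$ with $uv\in E_g$, $uw\in E_h$ and $vw\in E(G)\cup E_g\cup E_h$. If $vw\in E_h$, then one of $uw,vw$ is an edge of $G$, since $E_h$ is alternating. So, after exchanging $u$ and $v$ if necessary, $vw\in E(G)\cup E_g$. This leaves $O(d_1)$ choices for $(u,v,w)$. Finally, a given pair $uw$ is removed by at most $2M$ transpositions if it is an edge, and is created by at most $2d_1^2$ transpositions if it is not.
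\end{proof}

For $f:\Omega\to\mathbb{R}$, extended by zero to all pairings, define
\[ \mathcal{L}f(\sigma)=\sum_g\sqrt{\frac{\pi(g\sigma)}{\pi(\sigma)}}\;\nabla_gf(\sigma)\qquad(\sigma\in\Omega). \]
This generator is reversible with respect to $\pi$. It is irreducible, since switches connect $\Gnd$ and transpositions within cells connect the pairings of a given graph. Its Dirichlet form is
\[ \cE(f)=-\langle f,\mathcal{L}f\rangle_\pi=\frac12\sum_{\sigma,g}\sqrt{\pi(\sigma)\pi(g\sigma)}\,\big(\nabla_gf(\sigma)\big)^2. \]

\begin{lem}\label{lem:poincare}
If $c_0$ is small enough, then $\mathrm{Var}_\pi(f)\leq(2/M)\,\cE(f)$ for all $f$.
\end{lem}

\begin{proof}
It suffices to show that $\|\mathcal{L}f\|_\pi^2\geq(M/2)\,\cE(f)$, since then every nonzero eigenvalue of $-\mathcal{L}$ is at least $M/2$. Let $\cE'$ be the sum of $\pi(\sigma)(\nabla_gf(\sigma))^2$ over all $\sigma,g$ with $\sigma,g\sigma\in\Omega$. By \eqref{eq:flat}, $\cE'=(2+O(\kappa))\,\cE(f)$.

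Put $q(\sigma,g,h)=\sqrt{\pi(g\sigma)\pi(h\sigma)}$ for $\sigma\in\Omega$, and $q=0$ otherwise. Discarding the nonnegative terms with $g=h$,
\begin{equation}\label{eq:square}
\|\mathcal{L}f\|_\pi^2\geq\sum_\sigma\sum_{g\neq h}q(\sigma,g,h)\,\nabla_gf(\sigma)\,\nabla_hf(\sigma).
\end{equation}
Let $\bar q(\sigma,g,h)$ be the geometric mean of $\pi(\omega\sigma)$, as $\omega$ ranges over the group generated by $g$ and $h$. It is constant on orbits of this group, and vanishes unless the whole orbit lies in $\Omega$. We first bound the right side of \eqref{eq:square} with $\bar q$ in place of $q$.

If $g$ and $h$ are disjoint then they commute. Substituting $g\sigma$ for $\sigma$, and then $h\sigma$ for $\sigma$, gives
\[ \sum_\sigma\bar q\,\nabla_gf\,\nabla_hf=\frac14\sum_\sigma\bar q\,(\nabla_g\nabla_hf)^2\geq0. \]
Otherwise $g$ and $h$ generate the symmetric group $S_3$ on three points. On functions $F$ on $S_3$, the operator $-\sum_g\nabla_g$ is the Laplacian of $K_{3,3}$, with eigenvalues $0$, $3$ and $6$. Its square therefore dominates three times itself. Subtracting the diagonal terms, we obtain
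\[ \sum_{\omega\in S_3}\sum_{g\neq h}\nabla_gF(\omega)\,\nabla_hF(\omega)\geq\frac12\sum_{\omega\in S_3}\sum_g\big(\nabla_gF(\omega)\big)^2. \]
Apply this to $F(\omega)=f(\omega\sigma)$, multiply by $\bar q$, and sum over $\sigma$ and over all sets of three points. By Lemma~\ref{lem:pairs}(i) and \eqref{eq:flat},
\begin{equation}\label{eq:main}
\sum_\sigma\sum_{g\neq h}\bar q\,\nabla_gf\,\nabla_hf\geq\Big(\frac M2-O(\kappa M+d_1^2)\Big)\cE'.
\end{equation}

Both $q$ and $\bar q$ are symmetric in $g$ and $h$. So the error caused by replacing $q$ with $\bar q$ is at most
\[ \sum_{\sigma,g}\big(\nabla_gf(\sigma)\big)^2\sum_{h\neq g}|q-\bar q|. \]
Only terms in which $\sigma$ and $g\sigma$ are distinct elements of $\Omega$, and $h\sigma\in\Omega$, can contribute. Fix such $\sigma$ and $g$. There are three kinds of $h$.
\begin{itemize}
\item The orbit leaves $\Omega$. By Lemma~\ref{lem:pairs}(i) and (ii), there are $O(d_1^2)$ such $h$, and each has $|q-\bar q|=O(\pi(\sigma))$.
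\item The orbit lies in $\Omega$ and $h$ overlaps $g$. There are at most $2M$ such $h$, and each has $|q-\bar q|=O(\kappa\,\pi(\sigma))$.
\item The orbit lies in $\Omega$ and $h$ is disjoint from $g$. Here $\bar q/q=\lambda^{\nabla_g\nabla_ht(\sigma)/4}$. By Lemma~\ref{lem:pairs}(iii), these $h$ contribute $O(|\log\lambda|\,d_1M)\,\pi(\sigma)$ in total.
\end{itemize}
The error is therefore $O(\kappa M+d_1^2)\,\cE'$. Combining this with \eqref{eq:square} and \eqref{eq:main} gives $\|\mathcal{L}f\|_\pi^2\geq(1-O(c_0))M\,\cE(f)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}(i)]
Let $f$ be a function on $\Gnd$, regarded also as a function on $\Omega$. From a given pairing, each switch of its graph is performed by exactly two transpositions. So
\[ \cE(f)=\sum_{G,G'}\sqrt{\pi_\lambda(G)\pi_\lambda(G')}\,\big(f(G)-f(G')\big)^2, \]
where the sum is over ordered pairs of graphs which differ by a switch.

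A graph in $\Gnd$ has at most $M^2/8$ pairs of edges, so the Metropolis switch chain proposes each switch with probability at least $8/(3M^2)$. By \eqref{eq:flat}, its Dirichlet form is at least $(1-O(\kappa))\frac{4}{3M^2}\,\cE(f)\geq\cE(f)/M^2$. By Lemma~\ref{lem:poincare}, its spectral gap is at least $1/(2M)$. The chain holds with probability at least $1/3$, so all its eigenvalues are at least $-1/3$. Finally, $|\Gnd|\leq M^M$ and $|\log\lambda|\,t(G)\leq\kappa M/6$, so $\log(1/\pi_\lambda(G))\leq M\log M+M$ for all $G$. The result follows from \eqref{eq:mixing}.
\end{proof}

\subsection{Remaining cases}\label{sec:remaining}

The degree of the polynomial in Theorem~\ref{thm:alg} grows rapidly with $\Delta$, and we have made no attempt to reduce it. For a prescribed number of triangles, we do not know what happens between bounded degree and the polylogarithmic degree of Theorem~\ref{thm:eth}. Theorem~\ref{thm:alg} also excludes clustering coefficients tending to~1. In that range there may be only $o(n)$ free points, and the estimate \eqref{eq:new} fails.

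Theorem~\ref{thm:threshold} determines the critical value of $d_1\log\lambda$ only up to a factor $n^{o(1)}$. It would also be interesting to know whether its first part holds without the assumption $d_1^2\leq c_0M$.

\end{document}
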